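\documentclass[12pt, twoside]{article}

\usepackage{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\subjclass}[1]{\bigskip\noindent\emph{2020 Mathematics Subject Classification:}\enspace#1}
\newcommand{\keywords}[1]{\noindent\emph{Keywords:}\enspace#1}
\newcommand{\step}[1]{\par\medskip\par\noindent\textit{#1}}
\renewcommand{\refname}{Bibliography}
\def\R{\mathbb{R}}
\def\h{\sqrt{h}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}

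\begin{document}

\title{Thresholding schemes delay neighbor switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the thresholding scheme for multi-phase mean-curvature flow at the basic
topological change of planar grain growth, the collision of two triple junctions.
The scheme is expected to let the grains switch neighbors at once. We prove that for
generic surface tensions close to equal ones it does not: the topology of a network is
preserved for a time which depends neither on the time step nor on the length of the
collapsing edge. On this time interval we verify the energy-convergence assumption of
the known conditional convergence results, so that the scheme converges unconditionally
through the collision. For an open set of initial networks, every limit contains a
quadruple junction for a set of times of positive measure, although splitting the
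junction would lower the energy to first order. The cause is an oscillating interaction
between triple junctions on the length scale of the kernel.

\subjclass{Primary 65M12; Secondary 53E10, 35A15.}

\keywords{Mean curvature flow; Thresholding; MBO scheme; Triple junctions; Topological changes}
\end{abstract}

\section*{Introduction}

In Mullins' model \cite{Mul} for the annealing of a polycrystal, grain boundaries move by
mean curvature and meet in triple junctions, where their surface tensions are in balance.
The structure coarsens through topological changes. In the plane the simplest one is
\emph{neighbor switching}: an edge shrinks to a point, its two junctions collide, and a
new edge grows in the transversal direction between two grains which were not in contact
before. For equal surface tensions this event is well understood. Mantegazza, Novaga and
Pluda \cite{MNP} showed that the curvature stays bounded at such a collision, and the
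continuation with the new edge was constructed by Ilmanen, Neves and Schulze \cite{INS}
and by Lira, Mazzeo, Pluda and S\'aez \cite{LMPS}. Quadruple junctions can be stable if the
surface tensions differ strongly \cite{Cahn}, but not if they are nearly equal.

\medskip

The thresholding scheme of Merriman, Bence and Osher \cite{MBO}, in the form given to it
by Esedo\u{g}lu and Otto \cite{EO} for unequal surface tensions, is a standard algorithm
for this model. It alternates between a convolution and a pointwise comparison and contains
no rule for topological changes. Its main attraction is that it is believed to carry them
out correctly by itself, see e.\,g.\ \cite{SE2}.

For two phases, convergence follows from the comparison principle \cite{BG,Ev}. For several
phases, Laux and Otto \cite{LO} proved convergence to a distributional solution under the
assumption that the energies converge, here \eqref{conv_ass}. Laux and Swartz \cite{LS}
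extended this result to volume constraints, external forces and polycrystals with a free
surface, and asked for situations in which the assumption can be verified. Fuchs and Laux
\cite{FL} did so for two phases and mean convex data. Unconditional convergence to Brakke
flows has recently been obtained for other approximations, by Laux and Takasao \cite{LT}
for an Allen--Cahn system and by De Gennaro and Stuvard \cite{DS} for flat flows.

Convergence to a weak solution does not determine what happens at a topological change.
Distributional solutions which dissipate energy are unique as long as a classical solution
exists \cite{FHLS}, but the weak formulations accept any junction whose forces are in
balance. This leaves two questions for thresholding. Does \eqref{conv_ass} hold through a
collision of triple junctions? And which continuation does the scheme select?

\medskip

We answer both questions for generic surface tensions near equal ones, in Theorems
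\ref{thm1} and \ref{thm2}. The energies do converge, but the scheme does not switch
neighbors. The two junctions stop at a distance of order $\h$, where $h$ is the time step,
and the new edge does not appear for a time which is independent of $h$. In the limit one
sees a quadruple junction which is not locally minimizing. A different failure was found by
Salvador and Esedo\u{g}lu \cite{SE1} for a variant of the scheme with two kernels, whose
energies may have the wrong $\Gamma$-limit. In our situation the $\Gamma$-limit is the
correct one, all hypotheses of \cite{EO,LO} hold, and the limit is a distributional solution.

Let us describe the mechanism. If the surface tensions at a junction are unequal, three
straight rays are not a fixed point of the scheme. The correction has a tail along each ray,
which solves the linearized equation $z=g\ast z$ with a one-dimensional Gaussian $g$. The
decaying solutions are $e^{-\lambda r}$ with $e^{\lambda^2}=1$, and all of them oscillate.
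Two junctions at distance $\ell\h$ therefore have an interaction energy proportional to
$\h\,e^{-a\ell}\cos(a\ell+\varphi_0)$. The barriers of this potential disappear in the
$\Gamma$-limit, but the force which is needed to cross one does not depend on $h$.
That oscillating tails bind localized structures is a familiar principle in physics
\cite{GO,CER}.

The main difficulty is to make an energy barrier of order $\h$ effective in an evolution
which dissipates energy of order one. We use the minimizing movements structure found in
\cite{EO} and a relative energy in the spirit of \cite{FHLS}. The calibrating vector field,
however, is built from the force carried by the discrete solution at an earlier step, so
that no smooth solution is needed. This gives a differential inequality for the dissipation,
and with it regularity on all scales down to $\h$.

Section \ref{sec:main} contains the results. In Section \ref{sec:energy} we expand the energy
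of an almost straight network, and in Section \ref{sec:interaction} we compute the interaction.
Section \ref{sec:dyn} treats the dynamics and Section \ref{sec:conv} the limit $h\to0$.

\section{Thresholding at a collision of triple junctions}\label{sec:main}

\subsection{Algorithm and notation}

We work on the torus $\R^2/\mathbb{Z}^2$ with $P\geq4$ phases and identify $\R^2$ with
$\mathbb{C}$. The surface tensions satisfy $\sigma_{ii}=0$ and $\sigma_{ij}=\sigma_{ji}$, and
\[
 \delta:=\max_{i\neq j}|\sigma_{ij}-1|
\]
will be small. In particular $\sigma$ satisfies the strict triangle inequality and is negative
definite on $(1,\dots,1)^\perp$. Let $G_h(x)=(4\pi h)^{-1}e^{-|x|^2/4h}$.

\begin{algo}\label{algo}
From the partition $\chi^{n-1}=(\chi^{n-1}_1,\dots,\chi^{n-1}_P)$ compute $\chi^n$ as follows.
\begin{enumerate}
\item Convolution step: $\phi_i:=\sum_j\sigma_{ij}\,G_h\ast\chi_j^{n-1}$.
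\item Thresholding step: $\chi_i^n:=\mathbf 1_{\{\phi_i<\phi_j\text{ for all }j\neq i\}}$.
\end{enumerate}
\end{algo}

We put $\chi^h(t):=\chi^{\lfloor t/h\rfloor}$ and normalize the energy of \cite{EO} as
\[
 E_h(\chi):=\frac{\sqrt\pi}{2\h}\sum_{i,j}\sigma_{ij}\int\chi_i\,G_h\ast\chi_j\,dx .
\]

\begin{defn}[Networks]
A \emph{network} $\Gamma$ is a finite connected embedded graph with $C^2$ edges and $J\geq2$
vertices of degree three, the junctions. Each face carries a phase, and the two sides of an edge
carry different phases. We identify $\Gamma$ with this partition. On an oriented edge $e$ we write
$\sigma=\sigma_e$ for the surface tension, $\ell_e$ for the length, $T$ for the unit tangent,
$\nu=iT$ for the normal and $\kappa$ for the curvature. The intrinsic distance is $d$, and
$L(\Gamma):=\int_\Gamma\sigma$. A \emph{Herring network} satisfies
$\sum_{e\ni p}\pm\sigma_eT_e(p)=0$ at each junction $p$, where the sign is $+$ for outgoing edges.

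One edge $e_0$ is distinguished, and the others are called \emph{long}. We label the phases such
that $e_0$ separates $1$ and $2$, and such that the third phases at its ends $p$ and $q$ are $3$
and $4$. The network is \emph{$K$-bounded}, $K\geq1$, if
\[
 \int_\Gamma\kappa^2\leq K,\qquad d(x,y)\leq K|x-y|\ \text{ on }\Gamma,\qquad
 \ell_e\geq\frac1K\ \text{ for }e\neq e_0 .
\]
\end{defn}

No lower bound is imposed on the length of $e_0$. The convergence assumption of \cite{LO,LS}
for a limit $\Gamma(t)$ on a time interval $(0,\tau)$ reads
\begin{equation}\label{conv_ass}
 \int_0^\tau E_h(\chi^h)\,dt\to\int_0^\tau L(\Gamma(t))\,dt .
\end{equation}

\subsection{Main results}

\begin{thm}\label{thm1}
For all $P$, $J$ and $\varrho>0$ there is $\delta_0>0$ with the following property. Suppose that
$0<\delta\leq\delta_0$ and
\begin{equation}\label{generic}
 |(\sigma_{13}-\sigma_{23})(\sigma_{14}-\sigma_{24})|\geq\varrho\,\delta^2 .
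\end{equation}
Let $\chi^0$ be a $K$-bounded Herring network with $J$ junctions and let $\tau:=(\delta^8/K^3)^4$.
\begin{enumerate}[(i)]
\item For all sufficiently small $h$ and all $n\leq\tau/h$, the partition $\chi^n$ obtained by
Algorithm \ref{algo} is a network isotopic to $\chi^0$, in which $e_0$ has length at least
$|\log\delta|^{2/3}\h$.
\item Every sequence $h\to0$ has a subsequence along which these networks converge, for each
$t\in[0,\tau]$, to a limit $\Gamma(t)$, and \eqref{conv_ass} holds. For a.\,e.\ $t$ the limit is
an embedded network with $H^2$ edges of the same type as $\chi^0$, except that $e_0$ may have
collapsed to a quadruple junction. The edges move with normal velocity $V=\kappa$, and for
a.\,e.\ $t$ the surface tensions are in balance at every junction.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Let $P=J=4$ and let $\sigma$ be as in Theorem \ref{thm1}. There are $K$ and a nonempty set of
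$K$-bounded initial data, open in the $C^2$-topology of Herring networks, for which every limit
$\Gamma(t)$ has a quadruple junction for a set of times $t\in(0,\tau)$ of positive measure.
This junction is not locally minimizing: inserting an edge of length $s$ between the phases $3$
and $4$ lowers $L$ by at least $s/2$ for small $s$.
\end{thm}

\begin{rem}
Consider a classical solution whose edge $e_0$ collapses at time $t_\ast$ while the network stays
$K$-bounded. If we start the scheme from this solution at a time $t_0\in(t_\ast-\tau/2,t_\ast)$,
then by Theorem \ref{thm1} no switching takes place before $t_\ast+\tau/2$. Since $\varrho$ is
arbitrary, the matrices to which this applies have Lebesgue density one at equal surface tensions.
The delay which we obtain is very short, and we have not tried to optimize it. Our results say
nothing about exactly equal surface tensions, where the oscillating tails are absent.
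\end{rem}

The proof of Theorem \ref{thm1} consists of the following three statements, whose proofs occupy
the rest of the paper. Theorem \ref{thm2} is proved in Section \ref{sec:example}.

\begin{proof}[Proof of Theorem \ref{thm1}]
In \eqref{lstar} we fix a number $\ell_\ast\geq|\log\delta|^{2/3}$ at which the interaction energy
of two junctions is positive. Proposition \ref{regularity} shows by induction that the scheme
produces networks isotopic to $\chi^0$, up to and including the first step at which $e_0$ has length
at most $\ell_\ast\h$. By Proposition \ref{barrier} there is no such step before time $\tau$.
This is (i). Statement (ii) is Proposition \ref{limit}.
\end{proof}

\section{The energy of almost straight networks}\label{sec:energy}

\subsection{Preliminaries}

In Sections \ref{sec:energy}--\ref{sec:dyn} we measure lengths in units of $\h$. Thus the kernel is
$G=G_1$ and the energy is $E=E_h/\h$. We write $g(r)=(4\pi)^{-1/2}e^{-r^2/4}$, so that
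$2\sqrt\pi\,G(x)=g(|x|)$, and $\ell=\ell_{e_0}$. Constants in $\lesssim$ and $O(\cdot)$ depend only
on $P,J,\varrho$. The number $\delta$ is small depending on these, and $h$ is small depending on
$\sigma$ and the initial network. By $O(\delta^\infty)$ we mean $O(\delta^k)$ for every $k$.

\begin{notn}
A \emph{straight tree} is a tree with straight edges which satisfies Herring's condition. With one
junction and unbounded edges it is a \emph{tripod}. In the networks below, an intrinsic ball of
radius $h^{-1/4}$ is a tree with at most two junctions. It corresponds by arclength to a straight tree,
whose tangent we call $T^0$. The \emph{angle} $\vartheta$ of a unit vector field $\xi$ along $\Gamma$
is given by $\xi=e^{i\vartheta}T^0$. It is defined locally, up to an additive constant. The angle of
$T$ is $\theta$. For such a function $\alpha$ let
\[
 [\alpha]:=\|\alpha'\|_2+\sum_{\text{junctions}}|\text{jumps of }\alpha|,\qquad
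 \omega_\alpha(x):=\sup_{d(x,y)\leq h^{-1/4}}e^{-d(x,y)}|\alpha(y)-\alpha(x)| .
\]
Then $\|\omega_\alpha\|_2+\|\omega_\alpha\|_\infty\lesssim[\alpha]$. Sobolev norms are taken edge by
edge. We set
\[
 X:=\delta+[\theta]+\|\kappa\|_\infty,\qquad
 \omega:=\omega_\theta+\delta\,e^{-d(\cdot,\,\text{junctions})},
\]
so that $\|\omega\|_2+\|\omega\|_\infty\lesssim X$.
\end{notn}

\begin{defn}\label{admissible}
A network is \emph{admissible} if $\ell\geq\frac12|\log\delta|^{2/3}$, the long edges have length at
least $h^{-1/3}$, $X\leq\delta^{1/3}$, and
$|x-y|\geq\frac13\min\{d(x,y),h^{-1/4}\}$ on $\Gamma$.
\end{defn}

In this section and the next, $\Gamma$ is admissible. Note that $e^{-c\ell^2}=O(\delta^\infty)$ for
every fixed $c>0$.

Let $\mathbf j(x)\in\R^P$ be the jump of $\chi$ across $\Gamma$ in direction $\nu$ and let
$M(x,y):=-\frac12\mathbf j(x)\cdot\sigma\mathbf j(y)$. Then $M=\sigma_e$ if $x,y\in e$. For equal
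surface tensions, $M=-\frac12$ on two different outgoing edges of a junction. Since
$\chi\cdot\sigma\chi=0$ and $G\ast\chi-\chi=\int_0^1\Delta G_t\ast\chi\,dt$, an integration by parts gives
\begin{equation}\label{double}
 E=\frac12\int_\Gamma\int_\Gamma M(x,y)\,\mathcal N(x-y)\,T(x)\cdot T(y),\qquad
 \mathcal N:=2\sqrt\pi\int_0^1G_t\,dt .
\end{equation}
Pairs with $d(x,y)>h^{-1/4}$ contribute less than any power of $h$ to this and all similar integrals,
and we omit them. On a straight line the energy per length is $\sigma$. We put
\[
 \Phi:=E-L .
\]

\begin{rem}[Taylor expansions]\label{taylor}
For fixed edge lengths, the integrand in \eqref{double} depends only on the restriction of $\theta$ to
the path from $y$ to $x$, because $x-y=\int\pm e^{i\theta}T^0$. It does not change if a constant is
added to $\theta$. The path has at most two corners of about $60^\circ$. Hence, as long as $\theta$
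oscillates by at most $\frac1{10}$ on it, $|x-y|/d$ with $d=d(x,y)$ is bounded below and is a smooth function of
$\theta\in L^\infty$. The $k$-th derivative of the integrand in directions $\alpha_1,\dots,\alpha_k$ is
therefore bounded by
\[
 C(1+|\log d|)\,e^{-cd^2}\,\omega_{\alpha_1}(x)\cdots\omega_{\alpha_k}(x).
\]
For larger oscillations the corresponding bounds on the Taylor remainders are trivial, by the last
condition in Definition \ref{admissible}. So we may expand around straight trees, and the remainder of
order $k$ has a density bounded by $C\omega_\theta^k$. The same holds for \eqref{force} below. Pairs whose
path contains two junctions contribute $O(e^{-c\ell^2})$.
\end{rem}

\subsection{First variation}

If $\nu$ points from phase $i$ to phase $j$, let $H:=\sqrt\pi(\phi_i-\phi_j)$ on the edge, where
$\phi=\sigma G\ast\chi$. The first variation of $E$ along a vector field $Y$ on $\Gamma$ is
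$\int_\Gamma H\,\nu\cdot Y$. If we differentiate \eqref{double} instead and write $Y(x)-Y(y)$ as an integral
of $Y'$, we obtain $\int_\Gamma F\cdot Y'$ with the \emph{force}
\begin{equation}\label{force}
 F(s):=\int_\Gamma M\,\mathcal N(s-y)\,T(y)+\iint_{y\to s\to x}M\;T(x)\cdot T(y)\,\nabla\mathcal N(x-y).
\end{equation}
The last integral runs over the pairs whose path from $y$ to $x$ passes $s$ in direction $T(s)$. Comparing
the two expressions gives
\begin{equation}\label{balance}
 F'=-H\nu\quad\text{on edges},\qquad\sum_{e\ni p}\pm F_e(p)=0\quad\text{at junctions}.
\end{equation}
On a straight line $F=\sigma T$.

We compute $H$ on a tripod. Number the outgoing rays counterclockwise modulo $3$, with surface tensions
$\sigma_k$, and let the rays $0,1,-1$ have the polar angles $0,\alpha_+,-\alpha_-$. Herring's condition gives
$\alpha_\pm=\frac{2\pi}3+O(\delta)$ and $\alpha_+-\alpha_-=\sqrt3(\sigma_1-\sigma_{-1})+O(\delta^2)$.
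With $\Pi(r,\alpha):=\int_0^\infty G(r-te^{i\alpha})\,t\,dt$ we have on ray $0$
\[
 \frac{H(r)}{\sqrt\pi}=\sigma_0\int_{\alpha_-}^{\alpha_+}\Pi\,d\alpha
 -(\sigma_1-\sigma_{-1})\int_{\alpha_+}^{2\pi-\alpha_-}\Pi\,d\alpha .
\]
Hence on ray $k$
\begin{equation}\label{source}
\begin{gathered}
 H(r)=c_k\,\psi(r)+O(\delta^2e^{-r^2/8}),\qquad c_k:=\sigma_{k+1}-\sigma_{k-1},\\
 \psi(r):=\sqrt\pi\Big(\sqrt3\,\Pi(r,\tfrac{2\pi}3)-2\int_{2\pi/3}^\pi\Pi(r,\alpha)\,d\alpha\Big).
\end{gathered}
\end{equation}
Note that $\sum_kc_k=0$. Since $\Pi(0,\alpha)=\frac1{2\pi}$ and $\int_0^\infty\Pi\,dr=C/(1-\cos\alpha)$,
\begin{equation}\label{psi}
 \psi(0)\neq0,\qquad\int_0^\infty\psi\,dr=0,\qquad|\psi(r)|\lesssim e^{-r^2/4}.
\end{equation}

Let $\mathsf k$ be the even decaying function on $\R$ with $\mathsf k''\ast\zeta=g\ast\zeta-\zeta$, so that
\begin{equation}\label{kernel}
 \int\mathsf k(t)\,e^{\mu t}\,dt=\frac{e^{\mu^2}-1}{\mu^2}.
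\end{equation}
For a function $u=\zeta'$ on $\R$ we define
\begin{equation}\label{q}
\begin{split}
 \mathsf q(u)(s)&:=\iint_{x<s<y}\mathsf k'(y-x)\,u(x)u(y)\\
 &\phantom{:}=-\iint_{x<s<y}g'(y-x)\,(\zeta(x)-\zeta(s))(\zeta(y)-\zeta(s)).
\end{split}
\end{equation}
Functions on an edge are extended by zero.

\begin{lem}[Force]\label{la_force}
Let $\xi:=F/|F|$, let $\vartheta$ be its angle and let $u:=-\xi\cdot\nu=\sin(\theta-\vartheta)$. Let $f_e$ be a
value of $\sigma\xi-F$ on $e$ of least modulus. Then $|F-\sigma T|+|u|\lesssim\omega$,
$|\vartheta'|\leq|H|/|F|$, and
\begin{equation}\label{fe}
 |f_e|\lesssim\frac{X^2}{\ell_e},\qquad|\sigma\xi-F-f_e|\lesssim X\|H\|_2\ \text{ on }e,\qquad
 [\vartheta]\lesssim\|H\|_2+X^2 .
\end{equation}
On the middle third of an edge,
\begin{equation}\label{tension}
 |F|-\sigma=\mathsf q(u)+O\big(\omega^3+\delta\omega^2+\omega\,\omega_\vartheta+\omega_\vartheta^2+e^{-c\ell_e^2}\big).
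\end{equation}
\end{lem}

\begin{proof}
On a tripod, $F=\sigma T+\nu\int_r^\infty H$ by \eqref{balance}. Thus \eqref{source} and Remark \ref{taylor}
give $|F-\sigma T|\lesssim\omega$. The bound on $\vartheta'$ follows from \eqref{balance}.

Consider next a single unbounded curve with $\sigma=1$ and $T=e^{i\theta}$, where $\theta=\zeta'$ has compact
support. To first order $H=\zeta-g\ast\zeta$. By \eqref{balance}, the horizontal component of $F$ has no linear
term in $\theta$, and its quadratic term has the derivative $\theta\,(\zeta-g\ast\zeta)$. This is also the
derivative of $\mathsf q(\theta)$, and both vanish at infinity. So the quadratic term is $\mathsf q(\theta)$. By
locality this identifies the second-order Taylor polynomial for all $\theta$. At a point $s$ in the middle third
of $e$ we use it with $\xi(s)$ as horizontal direction and get
\[
 |F(s)|-\sigma=\sigma\,\mathsf q(\theta-\vartheta(s))(s)+O(\omega^3+e^{-c\ell_e^2}).
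\]
This implies \eqref{tension}. It also implies $||F|-\sigma|\lesssim\omega^2+e^{-c\ell_e^2}$, and averaging yields
the bound on $f_e$. By \eqref{balance}, the derivative of $\sigma\xi-F=(\sigma-|F|)\xi$ is bounded by
$C\omega|H|$, which gives the second estimate in \eqref{fe}. Hence $\sum\pm\sigma_e\xi_e=O(X^2+X\|H\|_2)$ at each
junction, and this bounds the jumps of $\vartheta$.
\end{proof}

\subsection{Second variation}

Let $u$ be a function on $\Gamma$ and $\zeta$ a primitive of $u$ on each edge. We define
\[
 A(u):=\sum_eA_e(u),\qquad A_e(u):=\frac12\int_e\int_eg(r-t)\,(\zeta(r)-\zeta(t))^2 .
\]
At a junction $p$ let $r$ be the arclength from $p$, let $\zeta_k(r):=\int_0^ru$ on the $k$-th edge, and let
$Z:=\sum_k\zeta_k$. With $\mathsf j(r,t):=\frac12g(\sqrt{r^2+rt+t^2})$ we put
\begin{align*}
 B_p(u)&:=\iint\mathsf j(r,t)\Big(\frac12\sum_k(\zeta_k(r)-\zeta_k(t))^2+Z(r)Z(t)\Big),&
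 \Lambda_p(u)&:=\sum_kc_k\int\psi\,\zeta_k ,
\end{align*}
where $r,t$ run up to the length of the shortest of the three edges. Finally,
\[
 Q:=A+\sum_pB_p,\qquad\Lambda:=\sum_p\Lambda_p,\qquad\cJ:=\Lambda+\tfrac12Q ,
\]
and $Q(\cdot,\cdot)$ is the associated bilinear form. As $\sum_kc_k=0$, we have
$|\Lambda(\alpha)|\lesssim\delta[\alpha]$. Let $\Phi_0$ be the sum of the values of $\Phi$ on the tripods
belonging to the $J$ junctions.

\begin{lem}[Expansion of the energy]\label{la_expansion}
We have $Q\geq\frac12A$. There is a bilinear form $\cP$ with $|\cP(\alpha,\beta)|\lesssim[\alpha][\beta]$ such
that for all $u,v\in H^1$
\begin{align}
 \Phi&=\Phi_0+\Lambda(\theta)+\tfrac12\cP(\theta,\theta)+O(X^3)=\Phi_0+O(X^2),\label{exp0}\\
 \int_\Gamma F\cdot\nu\,v&=\Lambda(v)+\cP(\theta,v)+O(X^2[v]),\label{exp1}\\
 \cP(u,v)&=Q(u,v)-\int_\Gamma uv+O(\delta^\infty)\|u\|_\infty\|v\|_\infty .\label{exp2}
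\end{align}
\end{lem}

\begin{proof}
We have $Z(r)Z(t)\geq-\frac14(Z(r)-Z(t))^2\geq-\frac34\sum_k(\zeta_k(r)-\zeta_k(t))^2$ and
$\mathsf j(r,t)\leq\frac12g(r-t)$. Thus $B_p\geq-\frac14\sum_{e\ni p}A_e$, and $Q\geq\frac12A$ because an edge has
two ends.

A variation $v$ of $\theta$ corresponds to $Y'=v\nu$ and does not change $L$. Hence the derivative of $\Phi$ in
direction $v$ is $\int F\cdot\nu\,v$. On a tripod $F\cdot\nu=\int_r^\infty H$, so by \eqref{source} the derivative
at $\theta=0$ is $\Lambda(v)+O(\delta^2[v])$. Let $\cP$ be the second derivative at $\theta=0$ for equal surface
tensions. It differs from the one for $\sigma$ by $O(\delta[\alpha][\beta])$. Now \eqref{exp0} and \eqref{exp1}
follow from Remark \ref{taylor}.

Both sides of \eqref{exp2} have Gaussian decay in the distance of the supports of $u$ and $v$. So it suffices to
prove the identity on the symmetric tripod for compactly supported functions. There $H=0$, and the variation $u$
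moves ray $k$ in normal direction by $\zeta_k$. The normal derivative of $\sqrt\pi(\phi_i-\phi_j)$ on a ray is
\begin{equation}\label{gradient}
 \int M\,g(|x-y|)\,\nu(x)\cdot\nu(y)\,dy=\int_0^\infty\big(g(r-t)+\mathsf j(r,t)\big)dt\geq\tfrac12 .
\end{equation}
Adding the change of $\chi$, we find that the variation of $H$ on ray $k$ is
\begin{equation}\label{linop}
\begin{gathered}
 \dot H_k=\mathcal L\zeta_k+\int_0^\infty\mathsf j(\cdot,t)Z(t)\,dt,\\
 \mathcal L\zeta(r):=\int_0^\infty\big(g(r-t)+\mathsf j(r,t)\big)(\zeta(r)-\zeta(t))\,dt .
\end{gathered}
\end{equation}
By \eqref{balance} the variation of $F\cdot\nu$ is $-u+\int_r^\infty\dot H_k$. Testing with $v$ gives \eqref{exp2}.
\end{proof}

For any unit vector field $\xi$ along $\Gamma$, of class $H^1$ on each edge, we define the \emph{relative energy}
\[
 \cE_\xi(\Gamma):=E-\int_\Gamma\sigma\,\xi\cdot T=\Phi+\frac12\int_\Gamma\sigma|T-\xi|^2 .
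\]

\begin{cor}[Relative energy]\label{cor_rel}
Let $\xi$ have an angle $\vartheta$ with $y:=[\vartheta]\leq1$. Then
\begin{equation}\label{crude}
 \cE_\xi(\Gamma)\geq\Phi_0-C(X+y)(\delta+X^2+y).
\end{equation}
If $X+\|T-\xi\|_2\lesssim\delta$ and $y\lesssim\delta^2$, then $u:=-\xi\cdot\nu$ satisfies $\|u\|_{H^1}\lesssim\delta$ and
\begin{equation}\label{fine}
 \cE_\xi(\Gamma)=\Phi_0+\cJ(u)+O(\delta^3).
\end{equation}
\end{cor}

\begin{proof}
Let $w:=1-\xi\cdot T$, so that $|T-\xi|^2=u^2+w^2$ and $(\theta-u)'=w\kappa+(1-w)\vartheta'$. At a junction,
$w\lesssim\|w\|_2+X+y$, and the jumps of $\theta-u$ are bounded by $C(Xw+X^2+y)$. Therefore
\[
 [\theta-u]\lesssim y+X^2+X\|w\|_2,\qquad[u]\lesssim X+y .
\]
Replacing $\theta$ by $u$ in \eqref{exp0} and using \eqref{exp2}, we obtain
\begin{multline*}
 \cE_\xi=\Phi_0+\cJ(u)+\frac12\int(\sigma-1)u^2+\frac12\int\sigma w^2\\
 +O\big((X+y)(y+X^2+X\|w\|_2)\big).
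\end{multline*}
The error involving $\|w\|_2$ is absorbed by Young's inequality. By \eqref{exp2} we have
$\int u^2\leq Q(u)+C(X+y)^2$, and $Q\geq0$. This gives \eqref{crude}. Under the additional assumptions
$\|u\|_{H^1}\lesssim\delta$ and $\|w\|_2\lesssim\delta^2$, which gives \eqref{fine}.
\end{proof}

\subsection{One step of the scheme}

Let $\chi'$ arise from $\chi$ by one step, and let $w:=\chi'-\chi$. Since $E$ is quadratic,
\begin{equation}\label{drop}
 \Delta:=E(\chi)-E(\chi')=\Delta^{I}+\Delta^{II},\qquad\Delta^{I}:=-\sqrt\pi\int\phi\cdot w,\quad\Delta^{II}:=-E(w).
\end{equation}
As in \cite{EO}, the integrand of $\Delta^I$ is nonnegative, and $-E$ is a nonnegative quadratic form on
$\{\sum_iw_i=0\}$. We shall need both terms.

\begin{lem}[Structure of one step]\label{la_step}
If $\chi$ is an admissible network $\Gamma$, then $\chi'$ is a network $\Gamma'$ with $X(\Gamma')\lesssim X(\Gamma)$.
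It is the image of $\Gamma$ under a homeomorphism which is $CX(\Gamma)$-close to the identity in $C^1$ on every
edge. For the unit squares $U$ of a grid,
\begin{equation}\label{swept}
 \sum_U\Big(\int_U|w|\Big)^2\lesssim\Delta\lesssim X(\Gamma)^2 .
\end{equation}
\end{lem}

\begin{proof}
For equal surface tensions the symmetric tripod is a fixed point, by reflection, and it is nondegenerate. Indeed,
by \eqref{gradient} the difference of the two smallest $\phi_i$ vanishes transversally on the closed rays, and away
from the rays it is bounded below. At the vertex the three differences have pairwise independent gradients. An absent
phase has $\phi_i=1$, while $\min_i\phi_i\leq\frac23$. Far from the vertex the tripod is a line.

Points at a large distance from $\Gamma$ keep their phase. In a ball of fixed radius around $x\in\Gamma$, the network is
$C\omega(x)$-close in $C^1$ to a symmetric tripod or a line. For phases $i,j$ which meet in this ball,
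$(\phi_i-\phi_j)/\sigma_{ij}$ is $C\omega(x)$-close in $C^3$ to the corresponding function of this model, and all
$\phi_i$ are $CX$-close. By the implicit function theorem, $\chi'$ is in this ball a network which is $C\omega(x)$-close to the
model in $C^2$. This proves the statements on $\Gamma'$ and the upper bound in \eqref{swept}. By nondegeneracy, the
subset of $U$ where the two smallest $\phi_i$ differ by less than $t$ has area at most $Ct$. Hence
$-\int_U\phi\cdot w\gtrsim(\int_U|w|)^2$.
\end{proof}

For the rest of this section let $\Gamma'$ be admissible as well, and let $H,F,\xi,u,X$ refer to $\Gamma'$. Let
$\Gamma'_\rho$ be the set of points of $\Gamma'$ at distance at least $\rho$ from the junctions. Over $\Gamma_1'$ the old
network is a normal graph of height $-\zeta$, and $\|\zeta\|_2^2\lesssim\Delta^I$. We extend $\zeta$ by zero.

\begin{lem}[Dissipation controls $H$]\label{la_sharp}
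We have $\|H\|_2^2\lesssim\Delta$. For every $\eta>0$ there is $\rho$ such that for small $\delta$
\[
 \int_{\Gamma'_\rho}(H+\sigma\,g\ast\zeta)^2\leq\eta^2\Delta,\qquad\int_{\Gamma'_\rho}\frac{H^2}\sigma\leq(1+C\eta)\Delta .
\]
\end{lem}

\begin{proof}
The old $\phi_i-\phi_j$ vanishes on the new edge, so that $H=-\sqrt\pi\,\mathbf j\cdot\sigma G\ast w$. Now \eqref{swept}
gives the first claim. At a point $r$ of $\Gamma'_\rho$, the strip between the old and the new edge contributes
$-\sigma\int(g(r-t)+O(\delta^{1/3}e^{-c(r-t)^2}))\,\zeta(t)\,dt$. The rest of $w$ contributes $O(e^{-c\rho^2}\sqrt\Delta)$ in
$L^2$. This is the second claim.

On $\Gamma'_{\rho/2}$ the normal derivative of $\sqrt\pi(\phi_i-\phi_j)$ is at least $(1-\eta)\sigma$. Therefore
$\int_{\Gamma'_{\rho/2}}\sigma\zeta^2\leq(2+C\eta)\Delta^I$, and the second claim yields
\[
 I:=\int_{\Gamma'_\rho}\frac{H^2}\sigma\leq2\Delta^I+C\eta\Delta .
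\]
The measure $\mu:=(H/\sigma)\,\mathbf j\,\mathcal H^1|_{\Gamma'_\rho}$ satisfies $-E(\mu)\leq(\frac12+C\eta)I$, and the
bilinear form of $-E$ takes the value $\frac12I$ on the pair $(\mu,w)$. By the Cauchy--Schwarz inequality,
$I\leq(2+C\eta)\Delta^{II}$. The mean of the two bounds is the last claim.
\end{proof}

\begin{prop}[Elliptic estimate]\label{elliptic}
We have $X\lesssim\delta+\sqrt\Delta$, and for all $v\in H^1$
\begin{equation}\label{ELG}
 |\Lambda(v)+Q(u,v)|\lesssim(X^2+\sqrt\Delta)\,\|v\|_{H^1}.
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{la_force} and \ref{la_sharp}, $\|u\|_{H^1}\lesssim X+\sqrt\Delta$ and
$[\theta-u]\lesssim X^2+\sqrt\Delta$. Moreover $F\cdot\nu=-|F|u=-u+O(X\omega)$. So \eqref{ELG} follows from \eqref{exp1}
and \eqref{exp2}. With $v=u$ it gives
\begin{equation}\label{Au}
 A(u)\lesssim(\delta+X^2+\sqrt\Delta)(X+\sqrt\Delta).
\end{equation}
An edge of $\Gamma'$ is a nondegenerate zero set of $\mathbf j\cdot\sigma G\ast(\chi'-w)$. The second derivative of
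$\mathbf j\cdot\sigma G\ast\chi'$ in direction $T$ is $O(\omega)$, since it vanishes on the model in the proof of Lemma
\ref{la_step}. Hence $|\kappa|\lesssim\omega+|\nabla^2G\ast w|$. Together with \eqref{swept} this shows
\[
 X^2\lesssim\delta^2+\Delta+[\theta-u]^2+\sum_I\sup_Iu^2 ,
\]
where the intervals $I$, of length between $1$ and $2$, partition the edges. By Ehrling's lemma on each $I$, the last sum
is at most $\eps\|u'\|_2^2+C_\eps A(u)$ for any $\eps>0$. We insert \eqref{Au}, choose $\eps$ small, and absorb the powers
of $X\leq\delta^{1/3}$.
\end{proof}

\section{The interaction of two triple junctions}\label{sec:interaction}

\subsection{The profile of a junction}

By \eqref{source} and \eqref{linop}, the first-order correction of a tripod is $\zeta_k=c_kz$ with $\mathcal Lz+\psi=0$.
We cannot solve this equation explicitly. The point of the next lemma is that the oscillating tail of $z$ does not vanish.

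\begin{lem}[Oscillating tail]\label{la_tail}
The equation $\mathcal Lz+\psi=0$ has a smooth solution on $[0,\infty)$ with $z'\in H^1$ and
\begin{equation}\label{tail}
 z'(r)=\re(\gamma e^{-\lambda r})+O(e^{-a_1r}),\qquad\lambda=a(1+i),
\end{equation}
where $\gamma\in\mathbb C\setminus\{0\}$, $a_1>a>0$ and $e^{\lambda^2}=1$.
\end{lem}

\begin{proof}
\step{Step 1: Existence.}
The quadratic form of $\mathcal L$ controls the differences of the means of $z$ over neighboring unit intervals and the
$L^2$-deviations from these means. By \eqref{psi}, $z\mapsto\int\psi z$ is continuous with respect to this form. So there is
a solution of finite energy, unique up to a constant. Solving the equation for $z(r)$ shows that $z$ is smooth, that
$|z|\lesssim1+\sqrt r$, and that its derivatives grow at most polynomially.

\step{Step 2: Laplace transform.}
Extend $z$ by zero and let $y:=z-g\ast z$. By the equation, \eqref{psi} and $\mathsf j(r,t)\lesssim e^{-(r^2+t^2)/4}$,
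\[
 |y(r)|\lesssim(1+|r|)\,e^{-r^2/4}\quad\text{on }\R ,
\]
and the derivatives of $y$ have Gaussian decay as $r\to\infty$. Thus $\hat y(\mu):=\int ye^{\mu r}dr$ is entire, with
$|\hat y(\mu)|\lesssim(1+|\mu|)e^{(\re\mu)^2}$. For $\re\mu<0$,
\[
 \hat z(\mu)=\frac{\hat y(\mu)}{1-e^{\mu^2}},
\]
and this continues $\hat z$ meromorphically. By the growth of $z$, the pole at $0$ is at most simple, and we remove it by
adding a constant to $z$ on $(0,\infty)$. All other poles are simple and lie among the points $\sqrt{\pi n}\,(1\pm i)$, $n\geq1$.

\step{Step 3: There is a pole.}
Otherwise $\hat z$ is entire, and of order at most two as a quotient of such functions. Write $\mu=\mu_1+i\mu_2$ in the
first quadrant. In the two sectors $\mu_1\leq\mu_2/2$ and $\mu_2\leq\mu_1/2$ we have
$|1-e^{\mu^2}|\gtrsim\max\{1,e^{\mu_1^2-\mu_2^2}\}$ for $|\mu|\geq1$, and hence
\[
 |\hat z(\mu)|\lesssim(1+|\mu|)\,e^{\min\{\mu_1^2,\mu_2^2\}}.
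\]
For $0<\eps<\frac14$ consider $\hat z(\mu)e^{i\eps\mu^2}/(1+\mu)$. Since $|e^{i\eps\mu^2}|=e^{-2\eps\mu_1\mu_2}$, it is bounded
uniformly in $\eps$ where $\mu_1\leq2\eps\mu_2$ or $\mu_2\leq2\eps\mu_1$. The remaining sector has opening less than $\pi/2$,
so the Phragm\'en--Lindel\"of principle gives the same bound there. Letting $\eps\to0$ and using conjugation, we get
$|\hat z|\lesssim1+|\mu|$ for $\re\mu\geq0$. This also holds for $-1\leq\re\mu\leq0$ by the formula, and for $\re\mu\leq-1$ by
the definition. So $\hat z$ is a polynomial. It tends to zero as $\mu\to-\infty$, hence $z=0$. This contradicts $\psi(0)\neq0$.

\step{Step 4: Conclusion.}
Let $\lambda,\bar\lambda$ be the poles with the least real part $a$. The transform $e^{\mu^2}\hat z$ of $g\ast z=z-y$ has Gaussian
decay in vertical strips. In the inversion formula, and in its derivatives with respect to $r$, we move the line of integration to
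$\re\mu=a_1\in(a,\sqrt{a^2+\pi})$. The two residues give \eqref{tail}.
\end{proof}

\subsection{The interaction energy}

Let $c_p,c_q$ be the coefficients \eqref{source} of $e_0$ at its ends. By \eqref{generic}, $|c_pc_q|\geq\varrho\delta^2$. We define
\[
 W(\ell):=c_pc_q\re\big(\gamma^2\lambda^{-1}e^{-\lambda\ell}\big)=b_0\,e^{-a\ell}\cos(a\ell+\varphi_0),\qquad b_0\gtrsim\delta^2,
\]
and the error
\[
 \eps(\ell):=\delta^{5/2}+\delta^2e^{-a_2\ell},\qquad a_2:=\min\{\tfrac76a,\tfrac23a+\tfrac13a_1\}>a .
\]

\begin{prop}[Interaction]\label{interaction}
There is a constant $E_\ast$, depending only on $\sigma$ and the phases at the junctions, such that the following holds.
\begin{enumerate}[(i)]
\item If $\Gamma$ and $\xi$ satisfy the assumptions of \eqref{fine}, then
$\cE_\xi(\Gamma)\geq E_\ast+W(\ell)-C\eps(\ell)$.
\item Let $\Gamma$ arise from an admissible network by a step with $\Delta\leq\delta^4$, and let $\xi=F/|F|$. Then
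\begin{align}
 \cE_\xi(\Gamma)&\leq E_\ast+W(\ell)+C\eps(\ell),\label{int1}\\
 |W'(\ell)|&\leq|f_{e_0}|+C\eps(\ell),\label{int2}\\
 \ell\,|f_{e_0}|&\lesssim\delta^3+\delta^2e^{-2a\ell/3}.\label{int3}
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
\step{Step 1: An approximate minimizer of $\cJ$.}
On the tripod of a junction $p$, the function $u^p:=(c_kz')_k$ is a critical point of $\cJ$, by \eqref{linop} and Lemma
\ref{la_tail}. We transfer it to each edge $e\ni p$ after multiplying it with a cut-off $\varphi$, which drops from $1$ to $0$ on
$[\frac23\ell_e,\frac23\ell_e+1]$. Let $u^\ast:=\sum_p\varphi u^p$. We claim that for $\|v\|_{H^1}\lesssim\delta$
\begin{equation}\label{residual}
 |\Lambda(v)+Q(u^\ast,v)|\lesssim\delta e^{-2a\ell/3}A(v)^{1/2}+O(\delta^\infty).
\end{equation}
Argument: Away from the junctions, $Q(u,v)=\int(\mathsf k\ast u)\,v$ and $\mathsf k\ast u^p=0$, up to Gaussian errors. Hence
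\[
 \Lambda_p(v)+Q(\varphi u^p,v)=\int R_p\,v+O(\delta^\infty),\qquad R_p:=\mathsf k\ast(\varphi u^p)-\varphi\,\mathsf k\ast u^p .
\]
On long edges $R_p$ is negligible. On $e_0$ we have $|R_p|+|R_p'|\lesssim\delta e^{-2a\ell/3}e^{-c(r-2\ell/3)^2}$. We integrate by
parts and subtract from the primitive of $v$ its mean near $\frac23\ell$. This gives \eqref{residual}.

\step{Step 2: Its energy.} Let $E_\ast$ be $\Phi_0$ plus the sum of the values $\cJ(u^p)$ on the tripods. Then
\begin{equation}\label{Justar}
 \Phi_0+\cJ(u^\ast)=E_\ast+W(\ell)+O(\eps(\ell)).
\end{equation}
Argument: As $u^p$ is critical, the cut-off changes its energy only by $O(\delta^2e^{-4a\ell/3})$. It remains to compute the cross
term on $e_0$, which up to $O(\delta^\infty)$ is
\[
 \int R_p\,u^q=\iint u^q(x)\,\mathsf k(x-y)\,u^p(y)\,(\varphi(y)-\varphi(x))\,dy\,dx .
\]
Here $x,y$ are measured from $p$, and the integrand is concentrated near $\frac23\ell$. With an error $O(\eps(\ell))$ we may
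replace $u^p(y)$ by $\re(\alpha e^{-\lambda y})$ and $u^q(x)$ by $\re(\beta e^{\lambda x})$, where $\alpha:=c_p\gamma$ and
$\beta:=c_q\gamma e^{-\lambda\ell}$. Put $t=x-y$. The product $e^{-\lambda y}e^{\bar\lambda x}$ contributes a multiple of
$\int\mathsf k(t)(e^{\bar\lambda t}-e^{\lambda t})\,dt$, which vanishes by \eqref{kernel}. Since
$\int(\varphi(y)-\varphi(y+t))\,dy=t$, the product $e^{-\lambda y}e^{\lambda x}$ contributes
$\int t\,\mathsf k(t)e^{\lambda t}dt=2/\lambda$. The cross term is therefore $\re(\alpha\beta/\lambda)=W(\ell)$.

\step{Step 3: Energy estimates.}
Let $v:=u-u^\ast$. We have $\cJ(u)=\cJ(u^\ast)+\Lambda(v)+Q(u^\ast,v)+\frac12Q(v)$ and $Q\geq\frac12A$. So (i) follows from
\eqref{fine}, \eqref{residual} and \eqref{Justar}.

In the situation of (ii), Proposition \ref{elliptic} and Lemma \ref{la_force} give $X+\|T-\xi\|_2\lesssim\delta$ and
$[\vartheta]\lesssim\delta^2$. Subtracting \eqref{residual} from \eqref{ELG}, we find
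\begin{equation}\label{Av}
 A(v)\leq2Q(v)\lesssim\delta^3+\delta^2e^{-4a\ell/3},
\end{equation}
and \eqref{int1} follows in the same way.

\step{Step 4: Force estimates.}
On the middle third of $e_0$, the error in \eqref{tension} is $O(\delta^3)$ both in $L^1$ and in $L^\infty$. For $u=\zeta'$ let
$\mathsf a_u(s):=\int g(x-s)(\zeta(x)-\zeta(s))^2dx$, which is twice the density of $A(u)$. Since
$|g'(x+y)|\lesssim(1+x)(1+y)g(x)g(y)$ for $x,y>0$, the second formula in \eqref{q} shows that the bilinear form of $\mathsf q$ is
bounded by $C(\mathsf a_u\mathsf a_v)^{1/2}$. Integrating \eqref{tension} over the middle third, where
$|u^\ast|\lesssim\delta(e^{-as}+e^{-a(\ell-s)})$, and using \eqref{Av}, we obtain \eqref{int3}.

Next we choose $s$ with $|s-\ell/2|\leq1$ and $\mathsf a_v(s)\lesssim A(v)+O(\delta^\infty)$. At this point
\[
 |F|-\sigma=\mathsf q(u^0)+O(\eps(\ell)),\qquad u^0(x):=\re(\alpha e^{-\lambda x}+\beta e^{\lambda x}).
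\]
The function $\mathsf q(u^0)$ is constant, because its derivative is $-u^0\,\mathsf k'\ast u^0=0$. So only those products of
exponentials contribute which do not depend on $s$, and by \eqref{kernel}
\[
 \mathsf q(u^0)=\frac12\re\Big(\alpha\beta\int t\,\mathsf k'(t)\,e^{\lambda t}dt\Big)=-\re(\alpha\beta)=W'(\ell).
\]
By \eqref{fe}, $||F|-\sigma|\leq|f_{e_0}|+C\delta^3$. This proves \eqref{int2}.
\end{proof}

We now fix the position and the height of the barrier:
\begin{equation}\label{lstar}
 \ell_\ast:=\min\{\ell\geq|\log\delta|^{2/3}\colon\cos(a\ell+\varphi_0)=1\},\qquad b:=W(\ell_\ast)>0 .
\end{equation}
Since $e^{-a\ell_\ast}$ tends to zero more slowly than any power of $\delta$, we have $\eps(\ell_\ast)/b\to0$ as $\delta\to0$. Moreover,
\begin{equation}\label{shape}
 |W'|\gtrsim b\quad\text{on }[\ell_\ast,\ell_\ast+\tfrac\pi{2a}],\qquad W\leq\tfrac b{100}\quad\text{on }[\ell_\ast+\tfrac\pi{2a},\infty).
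\end{equation}

\section{The discrete evolution}\label{sec:dyn}

\subsection{Regular steps}

We write $\Gamma_j$ for the network at step $j$, $\ell_j$ for the length of its edge $e_0$, and
$\Delta_j:=E(\chi^{j-1})-E(\chi^j)$. For $j\leq0$ let $\Gamma_j:=\Gamma_0$ and $\Delta_j:=0$. Let
\[
 S_j(N):=\sum_{j-N<i\leq j}\Delta_i,\qquad R_0:=\tau^{1/4}h^{-1/2}.
\]
By the choice of $\tau$ we have $K\h R_0\leq\delta^8$ and $\sqrt{\tau/h}\leq\delta^8R_0/K$.

\begin{defn}
Step $j$ is \emph{regular} if $\chi^j$ is a network, $X(\Gamma_j)\leq\sqrt\delta$, $S_j(N)\leq\delta\sqrt N$ for all $N\geq1$, and
if for each intrinsic ball $U\subset\Gamma_j$ of radius $R\leq R_0$ there is a corresponding straight tree with
\begin{equation}\label{flat}
 \int_U|T-T^0|^2\leq\delta R .
\end{equation}
\end{defn}

Step $0$ is regular, because $\int\kappa^2\leq K\h$ in our units. In the rest of this section we assume that
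\begin{equation}\label{IH}
 1\leq m\leq\tau/h,\quad\text{and the steps }j<m\text{ are regular with }\ell_j>\ell_\ast .
\end{equation}
We abbreviate $S=S_m$.

\begin{lem}[Displacement]\label{la_disp}
The partitions $\chi^0,\dots,\chi^m$ are isotopic admissible networks. They satisfy
\begin{equation}\label{chordarc}
 |x-y|\geq\tfrac13\min\{d(x,y),R_0/(4K)\},
\end{equation}
and their long edges have length at least $h^{-1/2}/(4K^2)$. Step $m$ satisfies the bounds of a regular step up to a constant
factor, and $\ell_m\geq(1-C\sqrt\delta)\ell_\ast$. If $j\leq m$, $1\leq R^2\leq\tau/h$ and $0\leq j-n\leq R^2$, there is a
homeomorphism $\Gamma_n\to\Gamma_j$ which respects the edges and moves points by at most $C\sqrt\delta R$.
\end{lem}

\begin{proof}
Integrating \eqref{flat}, we see that $U$ is $C\sqrt\delta R$-close to a straight tree, both parametrized by arclength. On a
straight tree with at most two junctions, $|x-y|\geq(\frac12-C\delta)d(x,y)$. Hence $|x-y|\geq d(x,y)/3$ whenever
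$d(x,y)\leq R_0$. In particular $\Gamma_0$ has the stated properties. By induction we may assume them for the steps before $m$.
Lemma \ref{la_step} then gives the statements on the bounds of step $m$ and on $\ell_m$.

We prove the displacement bound by induction on $j$. The bound for $j-1$ and Lemma \ref{la_step} provide a homeomorphism which
moves points by at most $R$. By \eqref{chordarc} for $\Gamma_n$ and by \eqref{flat}, in a ball of radius $100R$ both networks are
$C\sqrt\delta R$-close to straight trees. In this ball each step changes only $CR$ unit squares. By \eqref{swept} the two
partitions therefore differ on a set of area at most
\begin{equation}\label{area}
 C\sum_{n<i\leq j}\sqrt{R\Delta_i}\leq C\sqrt{R\,(j-n)\,S_j(j-n)}\lesssim\sqrt\delta R^2 .
\end{equation}
So corresponding lines of the two trees are $C\sqrt\delta R$-close. The same holds for the junctions, since each of them lies on
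two transversal long edges. This proves the bound, with a constant which does not depend on $j$.

In particular $\Gamma_m$ is $\sqrt{\tau/h}$-close to $\Gamma_0$ in this sense. The long edges of $\Gamma_0$ have diameter at least
$h^{-1/2}/(2K^2)$, which gives the bound on the lengths. Suppose that $x,y\in\Gamma_m$ and $|x-y|<R_0/(12K)$. The corresponding
points of $\Gamma_0$ are joined by a path of length at most $R_0/11$, and its image stays within $R_0/10$ of $x$. It therefore
contains no point at intrinsic distance $R_0$ from $x$. Thus $d(x,y)\leq R_0$, and \eqref{chordarc} follows.
\end{proof}

\subsection{Energy-dissipation estimate}

For the gradient flow of a convex energy, the energy released in time $N$ is at most $N$ times the initial rate of dissipation.
We prove a substitute for this fact. We fix a small $\eta>0$ and then a large $N_0$, both independent of $\delta$. Constants in
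front of $\eta$ and $\sqrt\eta$ do not depend on $\eta$.

Let $N_0\leq N\leq\bar N:=\max\{m,N_0\}$ and $n:=m-N$. If $n\geq1$, let $D_n:=\Delta_n$, and let $\xi$ and $f_e$ be as in Lemma
\ref{la_force} for $\Gamma_n$. If $n\leq0$, let $D_n:=2K\h$, $\xi:=T$ and $f_e:=0$. In both cases $X(\Gamma_n)^2\lesssim\delta^2+D_n$.

\begin{lem}[Energy-dissipation estimate]\label{la_key}
Suppose that $\sqrt ND_n\leq\sqrt\delta$. There is a unit vector field $\tilde\xi$ along $\Gamma_m$ such that
\begin{equation}\label{key}
\begin{split}
 S(N)+\cE_{\tilde\xi}(\Gamma_m)\leq{}&\cE_\xi(\Gamma_n)+\tfrac{11}{10}\sqrt{ND_nS(N)}\\
 &+C\eta ND_n+CX(\Gamma_n)\sqrt{\eta ND_n}+\mathcal F,
\end{split}
\end{equation}
where $\mathcal F:=\sum_e|f_e|\min\{\sqrt N,\ell_e(\Gamma_n)+\ell_e(\Gamma_m)\}$. Its angle satisfies
$\|\tilde\vartheta'\|_2^2\lesssim D_n$. On each edge $\tilde\xi$ is constant within distance $\eta\sqrt N$ of the ends, and at every junction
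\begin{equation}\label{balance2}
 \sum_{e\ni p}\pm(\sigma_e\tilde\xi_e-f_e)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $R:=\sqrt N$, $r:=\eta R$, $D:=D_n$ and $\|v\|_\sigma^2:=\int\sigma v^2$. We take $N_0$ so large that $r\geq1/\eta$ and
$r\geq\rho$, with $\rho$ from Lemma \ref{la_sharp}.

\step{Step 1: Smoothing the angle.}
On each edge of $\Gamma_n$ we replace $\vartheta$ on the first and last $4r$ by its values at $4r$ and at $\ell_e-4r$, and mollify on
scale $r$. If $\ell_e\leq8r$ we use the value at the midpoint. This changes the end values by $O(\sqrt{rD})$. By \eqref{balance} and
\eqref{fe}, the condition \eqref{balance2} then holds up to an error $O(\sqrt{rD})$, which is small. Each junction has two
transversal long edges. We achieve \eqref{balance2} by changing their end values by $O(\sqrt{rD})$. These changes are
multiplied with a cut-off which is $1$ up to distance $R/2$ and $0$ beyond distance $R$. By Lemma \ref{la_sharp} the resulting angle
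$\hat\vartheta$ satisfies
\begin{equation}\label{hat}
 \|\hat\vartheta'\|_\sigma\leq(1+C\sqrt\eta)\sqrt D,\qquad\|\hat\vartheta-\vartheta\|_2^2\lesssim\eta ND .
\end{equation}
Moreover, the maximum of $|\hat\vartheta'|+r|\hat\vartheta''|$ over $[t-r,t+r]$ has $L^2(dt)$-norm at most $C\sqrt D$.

\step{Step 2: Extension.}
We mollify the arclength parametrization of the edge on scale $r$. By \eqref{flat} the new curve has speed $1+O(\delta)$, and its second
and third derivatives are $O(\sqrt\delta/r)$ and $O(\sqrt\delta/r^2)$. By \eqref{chordarc}, the parameter $s(x)$ of the nearest point on
it is well defined at distance less than $r/2$, with $|\nabla s|\leq1+C\sqrt\delta$ and $|\nabla^2s|\lesssim1/r$. Let $\tilde\xi_e(x)$ be the
unit vector with angle $\hat\vartheta(s(x))$, continued as a constant near the ends.

By Lemma \ref{la_disp}, the edge $e$ of $\Gamma_j$, $n\leq j\leq m$, stays within $C\sqrt\delta R\ll r$ of the edge of $\Gamma_n$. So
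$\tilde\xi_e$ is defined on it and constant near its ends. By \eqref{flat}, on each of its arcs of length $r$ the function $s$ differs from an
arclength parameter by $O(\sqrt\delta R)$. Since $\hat\vartheta'$ varies on scale $r$, the function $c:=\curl\tilde\xi$ satisfies on $\Gamma_j$
\begin{equation}\label{curl}
 \|c\|_\sigma\leq\|\nabla\tilde\xi\|_\sigma\leq(1+C\sqrt\eta)\sqrt D,\qquad\|c'\|_2\lesssim\sqrt D/r ,
\end{equation}
if $\delta$ is small. On $\Gamma_n$ we have $\|\tilde\xi-\xi\|_2^2\lesssim\eta ND$ by \eqref{hat}, and $\|T-\xi\|_2\lesssim X(\Gamma_n)$. Thus
\begin{equation}\label{change}
 \cE_{\tilde\xi}(\Gamma_n)\leq\cE_\xi(\Gamma_n)+C\eta ND+CX(\Gamma_n)\sqrt{\eta ND}.
\end{equation}

\step{Step 3: Stokes' theorem.}
Let $I_j:=\sum_e\int_{e\subset\Gamma_j}(\sigma_e\tilde\xi_e-f_e)\cdot T$. We claim that
\begin{equation}\label{Ij}
 |I_j-I_{j-1}|\leq\tfrac{11}{10}\sqrt{D\Delta_j}.
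\end{equation}
Argument: We apply Stokes' theorem between the old and the new edges. The segments joining the old and the new junctions do not contribute, by
\eqref{balance2}. Hence $I_j-I_{j-1}$ is, up to the sign, the integral of $\sigma\curl\tilde\xi$ over the oriented strips. This equals
$\int_{\Gamma_j}\sigma c\,\zeta+O(\sqrt{\delta D\Delta_j})$, with $\zeta$ as in Lemma \ref{la_sharp}. Replacing $\zeta$ by $g\ast\zeta$ costs
$C\|c'\|_2\|\zeta\|_2$. Since $c$ vanishes within distance $\rho$ of the junctions, Lemma \ref{la_sharp} and \eqref{curl} give the bound
$(1+C\sqrt\eta)\sqrt{D\Delta_j}$.

\step{Step 4: Conclusion.}
We have $\cE_{\tilde\xi}(\Gamma_j)=E(\chi^j)-I_j-\sum_ef_e\cdot\int_eT$. The vector $\int_eT$ joins the ends of $e$. Between the steps $n$ and
$m$ it changes by at most $\ell_e(\Gamma_n)+\ell_e(\Gamma_m)$, and by at most $R$ according to Lemma \ref{la_disp}. Summing \eqref{Ij} with the
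Cauchy--Schwarz inequality and using \eqref{change}, we obtain \eqref{key}.
\end{proof}

\subsection{Regularity}

\begin{prop}[Regularity]\label{regularity}
Under \eqref{IH}, step $m$ is regular and $X(\Gamma_m)\lesssim\delta$. Let $\alpha:=0$ if $\ell_m\leq\ell_\ast$, and $\alpha:=\frac12$
otherwise. Then
\begin{equation}\label{morrey}
 S(N)\lesssim\delta^2N^\alpha+\delta^8N^{3/4}\bar N^{-1/4}\qquad\text{for }1\leq N\leq\bar N,
\end{equation}
and the field of Lemma \ref{la_key} satisfies
\begin{equation}\label{tilt}
 \int_{\Gamma_m}|T-\tilde\xi|^2\lesssim\delta^2N^\alpha+ND_n .
\end{equation}
\end{prop}

\begin{proof}
\step{Step 1: A differential inequality.}
For $N_0\leq N\leq\bar N$ and $n=m-N$ we have
\begin{equation}\label{ode}
 S(N)\leq\tfrac43ND_n+C_1\delta^2N^\alpha .
\end{equation}
Argument: If $\sqrt ND_n>\sqrt\delta$, this follows from $S(N)\lesssim\delta\sqrt N$. Otherwise we use \eqref{key}. By \eqref{fe},
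$|f_e|\lesssim(\delta^2+D_n)/\ell_e(\Gamma_n)$. The long edges are longer than $\sqrt N$, and if $\ell_m\leq\ell_\ast$, then $\ell_m\leq\ell_n$.
Hence in both cases
\[
 \mathcal F\lesssim(\delta^2+D_n)N^\alpha .
\]
By \eqref{exp0}, $\cE_\xi(\Gamma_n)\leq\Phi_0+C(\delta^2+D_n)$. By \eqref{balance2}, $[\tilde\vartheta]\lesssim\sqrt{D_n}+\delta^2$. Proposition
\ref{elliptic} gives $X(\Gamma_m)\lesssim\delta+\sqrt{\Delta_m}\lesssim\sqrt\delta$, so that \eqref{crude} yields
\[
 \cE_{\tilde\xi}(\Gamma_m)\geq\Phi_0-\eta\Delta_m-C_\eta(\delta^2+D_n).
\]
We use $\Delta_m\leq S(N)$ and $\frac{11}{10}\sqrt{xy}\leq\frac{121}{200}x+\frac12y$. For large $N_0$ we arrive at
\[
 (\tfrac12-\eta)S(N)\leq(\tfrac{121}{200}+C\eta)ND_n+C_\eta\delta^2N^\alpha ,
\]
which is \eqref{ode} if $\eta$ is small. From now on $\eta$ and $N_0$ are fixed.

\step{Step 2: Integration.}
For $N=\bar N$, \eqref{ode} gives $S(\bar N)\lesssim\delta^8\bar N^{1/2}+\delta^2$, since in this case $\mathcal F=0$. For $N_0\leq N<m$ we have
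$D_n=S(N+1)-S(N)$. Therefore $Y(N):=S(N)-4C_1\delta^2N^\alpha$ satisfies
\[
 Y(N+1)\geq\Big(1+\frac3{4N}\Big)Y(N).
\]
So $N^{-3/4}\max\{Y(N),0\}$ is nondecreasing. This proves \eqref{morrey} for $N\geq N_0$, and for smaller $N$ we use $S(N)\leq S(N_0)$. In
particular $S(N)\lesssim\delta^2\sqrt N$ for all $N$, and $X(\Gamma_m)\lesssim\delta$ by Proposition \ref{elliptic}. Now
$\Phi(\Gamma_m)=\Phi_0+O(\delta^2)$, and \eqref{tilt} follows from \eqref{key}.

\step{Step 3: Flatness.}
We show \eqref{flat} with $C\delta^2$ in place of $\delta$. For $R^2\leq2N_0$ it follows from $X(\Gamma_m)\lesssim\delta$. For
$2N_0\leq R^2\leq m/2$ there is $N\in[R^2,2R^2)$ with $N\Delta_{m-N}\lesssim\delta^2R$, by Step 2. For larger $R\leq R_0$ we take $N=\bar N$. In both
cases the right-hand side of \eqref{tilt} is at most $C\delta^2R$. On a ball of radius $R$, the angle $\tilde\vartheta$ oscillates by at most
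$C(\sqrt{RD_n}+\delta^2)\lesssim\delta$. This proves the claim.
\end{proof}

\subsection{The barrier}

If $m$ is the first step with $\ell_m\leq\ell_\ast$, then \eqref{morrey} says that only a bounded amount of energy has been dissipated during a very
long time before it. So the network has been almost at rest at an earlier step. We show that it then had too little energy to reach the barrier.

\begin{prop}[Barrier]\label{barrier}
Under \eqref{IH} and for small $h$ we have $\ell_m>\ell_\ast$.
\end{prop}

\begin{proof}
Suppose that $\ell_m\leq\ell_\ast$. The initial distance of $p$ and $q$ is a fixed multiple of $h^{-1/2}$, so $m\to\infty$ as $h\to0$ by Lemma
\ref{la_disp}. We write $o(1)$ for terms which vanish in this limit.

\step{Step 1: A step which is almost at rest.}
By \eqref{morrey}, $S(N)\lesssim\delta^2$ for $N\leq2m^{1/3}$. Since the harmonic series diverges, there is $N_1\in[m^{1/6},m^{1/3}]$ such that
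$n:=m-N_1$ satisfies
\[
 N_1\Delta_n\lesssim\frac1{\log m}=o(1).
\]
So Proposition \ref{interaction}(ii) applies to $\Gamma_n$. In what follows $\xi$, $f_e$ and $\mathcal F$ belong to this step. For the long edges,
$|f_e|\sqrt{N_1}=o(1)$ by \eqref{fe}.

\step{Step 2: The force is small.} If $\ell_n\leq2\ell_\ast$, then
\begin{equation}\label{small}
 |f_{e_0}|\lesssim\delta^4 .
\end{equation}
Argument: By \eqref{morrey} we can continue $N_1$ to a sequence $N_1<N_2<\dots<N_{\bar k}=m$, with ratios between $2$ and $16$, such that
\[
 N_kD_{m-N_k}\lesssim\delta^2+\delta^8N_k^{3/4}m^{-1/4}.
\]
Let $\tilde\xi^k$ be the corresponding fields of Lemma \ref{la_key}. On the two long edges at $p$, both $\tilde\xi^k$ and $\tilde\xi^{k+1}$ are constant
up to distance $\eta\sqrt{N_k}$. Comparing both with $T$ on $\Gamma_m$ by \eqref{tilt}, we get on these edges
\[
 |\tilde\xi^{k+1}(p)-\tilde\xi^k(p)|\lesssim\delta N_k^{-1/4}+\delta^4(N_k/m)^{1/8}.
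\]
The sum over $k$ is at most $C\delta^4+o(1)$. The last field comes from the initial network and satisfies Herring's condition exactly. Comparing the
two identities \eqref{balance2} for $k=1$ and $k=\bar k$ gives
\[
 |\sigma_{e_0}\tilde\xi^1_{e_0}-f_{e_0}|=\sigma_{e_0}+O(\delta^4).
\]
Since $\ell_n\leq2\ell_\ast$, the field $\xi$ is constant on $e_0$ up to $o(1)$. So the small vector $f_{e_0}$ is parallel to $\tilde\xi^1_{e_0}$ up to an
angle $o(1)$, and \eqref{small} follows.

\step{Step 3: Conclusion.}
If $\ell_n\leq2\ell_\ast$, then \eqref{small}, \eqref{int2} and \eqref{shape} imply $\ell_n\geq\ell_\ast+\frac\pi{2a}$, and $\ell_n|f_{e_0}|\lesssim\delta^3$.
If $\ell_n>2\ell_\ast$, then $\ell_n|f_{e_0}|\lesssim\eps(\ell_\ast)$ by \eqref{int3}. In both cases
\[
 W(\ell_n)\leq\frac b{100},\qquad\mathcal F\lesssim\eps(\ell_\ast).
\]
Now \eqref{key} and \eqref{int1} give
\[
 \cE_{\tilde\xi^1}(\Gamma_m)\leq E_\ast+\frac b{100}+C\eps(\ell_\ast)+o(1).
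\]
By Proposition \ref{regularity}, the pair $\Gamma_m,\tilde\xi^1$ satisfies the assumptions of \eqref{fine}. By Lemma \ref{la_disp},
$0\leq\ell_\ast-\ell_m\lesssim\sqrt\delta\,\ell_\ast$, so that $W(\ell_m)\geq b/2$. Proposition \ref{interaction}(i) yields
\[
 \cE_{\tilde\xi^1}(\Gamma_m)\geq E_\ast+\frac b2-C\eps(\ell_\ast).
\]
Since $\eps(\ell_\ast)/b$ is small, the two bounds contradict each other.
\end{proof}

\section{Convergence}\label{sec:conv}

We return to the original units, except that $\Delta_n$, $S$ and $X$ keep their meaning.

\subsection{Convergence of the energies}

We use the main theorem of \cite{LO} in the following form. Let $\sigma$ satisfy the strict triangle inequality and be negative definite on
$(1,\dots,1)^\perp$, and let $\chi^0$ have finite perimeter. If $\chi^h$ converges in $L^1$ and the time-integrated energies converge, then the limit has a
square integrable normal velocity $V$, attains the initial data, and satisfies
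\begin{equation}\label{weak}
 \int_0^\tau\int_{\Gamma(t)}\sigma\,(T\cdot\partial_TY+V\,\nu\cdot Y)\,dt=0\qquad\text{for all smooth vector fields }Y.
\end{equation}
(The time scale in \cite{LO} differs from ours by a factor $2$.)

\begin{prop}\label{limit}
Statement (ii) of Theorem \ref{thm1} holds. Moreover, for $t\leq\tau$,
\begin{equation}\label{kappa}
 \int_0^t\int_{\Gamma(t')}\kappa^2\,dt'\lesssim Kt .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{exp0}, $E_h(\chi^n)$ differs from the weighted length of $\chi^n$ by $O(\h)$. So the lengths are bounded. By Lemma \ref{la_disp}, the networks
at times $t$ and $t'$ have parametrizations at distance at most $C\sqrt{|t-t'|+h}$. Hence a subsequence converges for every $t$, as curves and as
partitions. Since $t\mapsto E_h(\chi^h(t))$ is nonincreasing, we may assume that it converges for every $t$, too.

By \eqref{ode} with $N=m=\lfloor t/h\rfloor$, where $\mathcal F=0$, we have
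\[
 \limsup_{h\to0}\int_0^t h^{-1/2}\Delta_{\lfloor t'/h\rfloor}\,dt'\lesssim Kt .
\]
By Fatou's lemma, for a.\,e.\ $t$ the integrand is bounded along a further subsequence. At such a time, Lemmas \ref{la_force} and \ref{la_sharp} give
\[
 \int|\xi'|^2\lesssim h^{-1/2}\Delta_{\lfloor t/h\rfloor},\qquad\int|T-\xi|^2\lesssim\h\,\delta^2 .
\]
Thus the arclength parametrizations of the edges converge strongly in $H^1$ to unit speed curves of class $H^2$, and \eqref{kappa} holds. In particular the
lengths converge. By \eqref{chordarc} the limit is embedded, and only $e_0$ can collapse. Therefore $L(\Gamma(t))$ is the interfacial energy of the limit
partition, and $E_h(\chi^h(t))\to L(\Gamma(t))$ for a.\,e.\ $t$. Dominated convergence gives \eqref{conv_ass}. So \eqref{weak} holds. Integrating by parts on
the edges yields $V=\kappa$ and the balance of forces.
\end{proof}

\subsection{Persistent quadruple junctions}\label{sec:example}

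It remains to find data for which $e_0$ collapses and does not open again. We linearize around a cross, in the spirit of the blow-up method of Tonegawa and
Wickramasekera \cite{TW}.

\begin{proof}[Proof of Theorem \ref{thm2}]
\step{Step 1: Initial data.}
Consider a straight tree whose edge $e_0$ has the direction $\mathbf e$ from $p$ to $q$. Let $T_1,T_2$ be the outgoing directions at $p$ and $T_3,T_4$ those at
$q$, with normals $\nu_k$ and surface tensions $\sigma_k$. We choose numbers $\beta_k$ with
\begin{equation}\label{beta}
 \beta_1\nu_1+\beta_2\nu_2=-\mathbf e+c\,i\mathbf e,\qquad\beta_3\nu_3+\beta_4\nu_4=\mathbf e-c\,i\mathbf e,\qquad\sum_k\beta_k=0
\end{equation}
for some $c\in\R$. To do so, we solve the first two equations with $c=0$ and add a multiple of $(\sigma_k)_k$, using Herring's condition.

Fix $U_0\in C_c^\infty([0,\infty))$ which is a positive constant near $0$ and satisfies
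\begin{equation}\label{U0}
 \int_0^\infty g(s)\,U_0(s)\,ds<0 .
\end{equation}
For small $r>0$ we prescribe the four long edges in a fixed disk around the origin as $sT_1$, $sT_2$ and $sT_k+r^{3/2}U_0(s/r)\mathbf e$, $k=3,4$. The edge $e_0$ is
the segment between their initial points. Outside the disk we complete the picture, independently of $r$, to a Herring network with four junctions and four
faces, the graph of a tetrahedron. The integral of $\kappa^2$ is bounded uniformly in $r$. So this network is $K$-bounded with $K$ independent of $r$, and so
are all Herring networks in a small $C^2$-neighborhood $\mathcal U_r$ of it. We take $\mathcal U_r$ of radius at most $r^2$. From now on constants may depend on $K$.

We claim that $\mathcal U_r$ has the required property for small $r$. Otherwise there is a sequence $r\to0$ with initial data in $\mathcal U_r$ and limits
$\Gamma^r(t)$ in which $e_0$ has positive length for a.\,e.\ $t\in(0,r^2)$. At these times Herring's condition holds at both $p$ and $q$.

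\step{Step 2: Compactness.}
Let $x_k(s,t)$ be the arclength parametrization of the $k$-th long edge of $\Gamma^r(t)$, starting at its junction. We use \eqref{tilt} with $N=m$, where
$\mathcal F=0$, so that its right-hand side is $O(r^2)$ in the original units as $h\to0$. The field $\tilde\xi$ there is a smoothing of the initial tangent, and it differs
from $T_k$ by $O(\sqrt R)$ in the disk of radius $R\geq r$. Together with \eqref{kappa}, this gives for a.\,e.\ $t\leq r^2$ and $r\leq R\leq\tau^{1/2}$
\begin{equation}\label{apriori}
 \int_0^{r^2}\!\!\int\kappa^2\lesssim r^2,\qquad\int_0^R|\partial_sx_k-T_k|^2ds\lesssim R^2,\qquad\int_{e_0}|T-\mathbf e|^2\lesssim r^2 .
\end{equation}
By the first inequality in \eqref{area}, the area swept in a disk of radius $10r$ up to time $r^2$ is $O(r^{5/2})$. With \eqref{apriori} this implies
$|\nu_k\cdot x_k(s,t)|\lesssim(r+s)^{3/2}$. In particular $|p|$, $|q|$ and the length of $e_0$ are $O(r^{3/2})$. The functions
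\[
 y_k^r(s,t):=r^{-3/2}\,\nu_k\cdot x_k(rs,r^2t),\qquad s\geq0,\quad0<t<1,
\]
are therefore bounded by $C(1+s)^{3/2}$, and they are locally bounded in $L^2_tH^2_s$ up to $s=0$. Along a subsequence they converge weakly to functions $y_k$, and so
do the traces of $y_k^r$ and $\partial_sy_k^r$ at $s=0$.

\step{Step 3: The linear problem.}
Let $\varphi\in C_c^\infty(0,\infty)$, and consider the signed area between the $k$-th edge and the ray $\R_+T_k$, with the weight $\varphi(T_k\cdot x/r)$. Since
$V=\kappa$, its time derivative is $\int\varphi\,\kappa$. We rescale and use \eqref{apriori} to replace $T_k\cdot x$ by arclength and $\kappa$ by
$\nu_k\cdot\partial_s^2x_k$. In the limit we find $\partial_ty_k=\partial_s^2y_k$, with initial values $0$ for $k=1,2$ and $(\nu_k\cdot\mathbf e)U_0$ for $k=3,4$.

The tangent of $e_0$ turns by at most $Cr^{3/4}\|\kappa\|_2$. By Herring's condition at both ends, the four angles between $\partial_sx_k(0,t)$ and $T_k$ agree up to this
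error, which is small compared with $r^{1/2}$. Hence $\partial_sy_k(0,t)$ does not depend on $k$. By \eqref{beta}, the function $U:=\sum_k\beta_ky_k$ thus solves
\[
 \partial_tU=\partial_s^2U,\qquad\partial_sU(0,t)=0,\qquad U(\cdot,0)=U_0 .
\]
It grows at most polynomially, so it is given by the heat kernel. By \eqref{U0}, $U(0,t)<0$ for $t$ close to $1$.

On the other hand, \eqref{beta} gives
\[
 \sum_k\beta_ky_k^r(0,t)=r^{-3/2}(\mathbf e-c\,i\mathbf e)\cdot\int_{e_0}T\geq-Cr^{-3/2}\int_{e_0}|T-\mathbf e|\geq-Cr^{1/4}.
\]
So $U(0,t)\geq0$ for a.\,e.\ $t$, a contradiction.

\step{Step 4: The junction is not minimizing.}
By \eqref{flat}, the sector of phase $1$ at the quadruple junction has the opening $\frac\pi3+O(\sqrt\delta)$. We move its tip by $s$ along the bisector and join the old and
the new tip by an edge between the phases $3$ and $4$. This changes $L$ by $(1-\sqrt3+O(\sqrt\delta))s+o(s)$, which is less than $-s/2$ for small $s$.
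\end{proof}

\end{document}
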